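\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Rate-Optimal Streaming Codes from\\ One Product and One Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sliding-window channel $\mathcal{C}(N,B,W)$ may erase, among any $W$ consecutive packets, either a burst of length at most $B$ or at most $N$ arbitrary packets. Badr et al.\ bounded the rate of streaming codes that correct these erasures with delay $T$, and Krishnan and Kumar proved that explicit codes attain the bound for all feasible parameters. We give a short, self-contained proof of the latter theorem. The encoder multiplies a message polynomial by one fixed polynomial and appends a perturbed remainder modulo another. Burst erasures and isolated erasures then take one paragraph each. The only tool is the BCH bound, and there are no cases depending on the parameters or on the location of the erasures. The field size is $O(T^2)$, and a variant of the code lowers it to $O(T)$ without enlarging the packets.
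\end{abstract}

\section{Introduction}

An interactive application can use a lost packet only if the packet is rebuilt before a deadline. Streaming codes, due to Martinian and Sundberg \cite{MS}, model this requirement. At time $t\in\{0,1,2,\ldots\}$, a message packet $\mathbf{s}[t]=(s_0[t],\ldots,s_{k-1}[t])^\intercal$ over a finite field arrives. The encoder sends a coded packet $\mathbf{x}[t]=(x_0[t],\ldots,x_{n-1}[t])^\intercal$ computed from $\mathbf{s}[0],\ldots,\mathbf{s}[t]$. Some coded packets are erased, and the decoder must output $\mathbf{s}[t]$ by time $t+T$. The rate is $R=k/n$.

For burst erasures alone, the best rate was found in \cite{MS,MT}. Badr et al.\ \cite{BKTA,BPKTA} introduced the channel $\mathcal{C}(N,B,W)$, in which the erasures in each window of $W$ consecutive packets either form a burst of length at most $B$ or number at most $N$, and they proved an upper bound on $R$. Krishnan and Kumar \cite{KK} attained this bound for all feasible parameters with explicit codes. Their construction combines linearized polynomials with a Cauchy matrix, over a field of size exponential in $T$. Its analysis branches on the residue of $T$ modulo $B$ and on the position of the burst. Fong et al.\ \cite{Fong} independently gave an existence proof.

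Several other proofs followed. Dudzicz, Fong and Khisti \cite{Dud} gave explicit codes of rate at least $1/2$. Krishnan, Shukla and Kumar \cite{KSK} obtained field size $O(T^2)$ non-explicitly, through the Combinatorial Nullstellensatz. Vajha et al.\ \cite{Vajha} made that construction explicit with a recursively defined parity-check matrix, whose four recovery properties are checked by cases. The work closest to ours, and the simplest earlier proof known to us, is that of Domanovitz, Fong and Khisti \cite{DFK}, also over a field of size $O(T^2)$. They start from a systematic MDS generator matrix, make its first $T$ columns banded by row operations, and overwrite a corner by a multiple of the identity. The result is analyzed through three sub-matrices, using punctured and shortened MDS codes, with the first $B-N+1$ message symbols treated apart from the others.

{\it Our Results:} We reprove the theorem of \cite{KK} in full, using the block code
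\[
m(z)\ \longmapsto\ g(z)m(z)+z^T\Big(\big(m(z)\bmod h(z)\big)+\alpha\,\big(m(z)\bmod z^{B-N+1}\big)\Big).
\]
Here $g,h$ are Reed--Solomon generator polynomials over $\F_q$, of degrees $N-1$ and $B-N+1$, and $\alpha\in\F_{q^2}\setminus\F_q$. Dividing by $g$ turns a burst of length $B$ into one of length $B-N+1$, and reduction modulo $h$ detects every such burst, including those that wrap around. Thus one count of non-zero coefficients handles all burst positions, and no sub-matrix of a generator or parity-check matrix has to be examined. Isolated erasures are handled by similar counts. The proof is complete at the end of Section~\ref{sec:block}.

Several ingredients are borrowed. Diagonal interleaving and the addition of delayed message symbols to parities come from \cite{MS,MT}, and the use of wrap-around bursts from \cite{MT,HT}. The use of an element $\alpha\notin\F_q$ to prevent a cancellation comes from Construction-A of \cite{KK}. The layout of our code, a banded MDS code of length $T$ followed by $B-N+1$ symbols containing the terms $\alpha m_i$, is that of \cite{DFK}. Our contribution is the product-and-remainder encoder and its analysis.

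Section~\ref{sec:linear}, on which the main proof does not depend, replaces $\alpha$ by a matrix over $\F_q$. This gives field size $O(T)$ for all parameters, with the same $k$ and $n$. The earlier rate-optimal constructions of linear field size that we know of, such as those in \cite{KSK,SDE}, cover only special parameters.

\section{Preliminaries}

\subsection{Streaming Capacity}

Let $T_{\text{eff}}=\min\{T,W-1\}$. The parameters are {\it feasible} if $1\le N\le B\le T_{\text{eff}}$. The bound of \cite{BPKTA} says that every streaming code for $\mathcal{C}(N,B,W)$ with delay $T$ has
\begin{equation}\label{eq:bound}
R\le\frac{T_{\text{eff}}-N+1}{B+T_{\text{eff}}-N+1}.
\end{equation}
A code attaining \eqref{eq:bound} is {\it rate-optimal}. Our codes will have delay $T_{\text{eff}}$, so we replace $T$ by $T_{\text{eff}}$ and assume $1\le N\le B\le T<W$.

We write $[u,v]$ for the set of integers $j$ with $u\le j\le v$. A codeword of a block code is regarded as an infinite sequence by appending zeros. The following two conditions are the column span and column distance conditions of \cite{BKTA}.

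\begin{defn}
A non-zero sequence $(v_0,v_1,\ldots)$ of symbols or packets, with first non-zero entry $v_t$, is \emph{spread} if
\begin{itemize}
\item[] \emph{(S1)} $v_j\neq0$ for some $j\in[t+B,t+T]$, and
\item[] \emph{(S2)} $v_j\ne0$ for more than $N$ values of $j\in[t,t+T]$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:spread}
Suppose that every non-zero codeword of a linear block or streaming code is spread. Then, for every erasure pattern of $\mathcal{C}(N,B,W)$ and every $\tau$, the entries of a codeword in $[0,\tau]$ are determined by its non-erased entries in $[0,\tau+T]$.
\end{lem}

\begin{proof}
Otherwise, the difference of two codewords has its first non-zero entry at some $t\le\tau$, and all its non-zero entries in $[t,t+T]$ are erased. By (S2), this interval contains more than $N$ erasures. By (S1), they do not fit into a burst of length $B$. As $T<W$, the channel forbids this.
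\end{proof}

\subsection{Diagonal Interleaving}\label{sec:diag}

Consider a linear block encoder $(m_0,\ldots,m_{k-1})\mapsto(c_0,\ldots,c_{n-1})$ that preserves the index of the first non-zero coordinate. By linearity, $c_j$ depends only on the $m_i$ with $i\le j$. Set $\mathbf{s}[t]=0$ for $t<0$, and for each integer $\sigma$ apply the encoder along the {\it diagonal} $\sigma$:
\[
(s_0[\sigma],s_1[\sigma+1],\ldots,s_{k-1}[\sigma+k-1])\ \longmapsto\ (x_0[\sigma],x_1[\sigma+1],\ldots,x_{n-1}[\sigma+n-1]).
\]
This defines a causal convolutional encoder of rate $k/n$.

Let $\mathbf{s}[t]$ be the first non-zero message packet, with $s_i[t]\ne0$ say. The codeword on the diagonal $t-i$ has its first non-zero symbol at time $t$. Hence $\mathbf{x}[t]$ is the first non-zero coded packet, and the coded stream is spread if that codeword is. The first of these facts also shows, by linearity, that $\mathbf{x}[0],\ldots,\mathbf{x}[\tau]$ determine $\mathbf{s}[0],\ldots,\mathbf{s}[\tau]$.

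By Lemma~\ref{lem:spread}, it remains to find such a block encoder, of rate \eqref{eq:bound}, whose non-zero codewords are all spread.

\section{Rate-Optimal Linear Block Codes for all Feasible Parameters}\label{sec:block}

Put
\[
k=T-N+1,\qquad d=B-N+1,\qquad n=T+d=k+B .
\]
Then $1\le d\le k\le T$, and $k/n$ is the right-hand side of \eqref{eq:bound}.

\subsection{Polynomials with Consecutive Roots}

For a polynomial $f$, let $f_i$ be the coefficient of $z^i$. The {\it exponents} of $f$ are the $i$ with $f_i\neq0$, and $\wt(f)$ is their number. Fix a prime power $q>T$ and a primitive element $\beta$ of $\F_q$, and define
\[
g(z)=\prod_{j=1}^{N-1}(z-\beta^j),\qquad h(z)=\prod_{j=N}^{B}(z-\beta^j).
\]
Their degrees are $N-1$ and $d$. We use the BCH bound in the following form.

\begin{lem}\label{lem:bch}
Let $f\in\F_{q^2}[z]$ be non-zero, with $\deg f<T$. Then
\[
g\mid f\ \Rightarrow\ \wt(f)\ge N,\qquad h\mid f\ \Rightarrow\ \wt(f)>d,\qquad gh\mid f\ \Rightarrow\ \wt(f)>B .
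\]
\end{lem}

\begin{proof}
The elements $\beta^i$, $0\le i<T$, are distinct and non-zero. If $f$ vanished at $\wt(f)$ consecutive powers of $\beta$, its non-zero coefficients would solve a non-singular homogeneous Vandermonde system, which is impossible. The polynomials $g$, $h$ and $gh$ vanish at $N-1$, $d$ and $B$ consecutive powers, respectively.
\end{proof}

\subsection{Construction-I}

Fix $\alpha\in\F_{q^2}\setminus\F_q$. A message is a polynomial $m\in\F_{q^2}[z]$ of degree less than $k$. Let $r$ be its remainder modulo $h$, so that $\deg r<d$. The codeword $(c_0,\ldots,c_{n-1})$ is the coefficient sequence of
\begin{equation}\label{eq:code}
c(z)=g(z)m(z)+z^T\sum_{i=0}^{d-1}(r_i+\alpha m_i)z^i .
\end{equation}
Since $\deg(gm)<T$, the two summands occupy disjoint coordinates. Since $g(0)\neq0$, the encoder preserves the index of the first non-zero coordinate.

\begin{proposition}\label{prop:block}
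Every non-zero codeword of Construction-I is spread.
\end{proposition}

\begin{proof}
Let $t$ be the least exponent of $m\neq0$, and scale so that $m_t=1$. By \eqref{eq:code},
\begin{equation}\label{eq:tail}
c_{T+i}=r_i\quad\text{for }0\le i<t,\qquad\qquad c_{T+t}=r_t+\alpha\quad\text{if }t<d .
\end{equation}

{\it (Burst erasures: condition (S1))} Suppose that $c_j=0$ for all $j\in[t+B,t+T]$. Then $\deg(gm)<t+B$, that is, $\deg m<t+d$. Also, as $B-T=d-k$, \eqref{eq:tail} shows that $r$ has no exponent in $[t+d-k,t-1]$. So each exponent of $m-r$ lies in
\[
[0,t+d-k-1]\ \cup\ [t,t+d-1],
\]
and is therefore congruent modulo $k$ to one of $t,\ldots,t+d-1$. As $\deg(m-r)<k$, we get $\wt(m-r)\le d$. But $h$ divides $m-r$, so $m=r$ by Lemma~\ref{lem:bch}. Thus $t<d$ and $c_{T+t}=1+\alpha\ne0$, a contradiction.

{\it (Isolated erasures: condition (S2))} Suppose that $c$ has at most $N$ exponents in $[t,t+T]$. By Lemma~\ref{lem:bch}, $gm$ already supplies at least $N$ of them. Hence $\wt(gm)=N$ and $c_T=\cdots=c_{T+t}=0$. Since $N\le B$, the lemma shows that $gh\nmid gm$, so $r\ne0$. By \eqref{eq:tail}, $z^t$ divides $r$, and so $t<d$. Now write $m=m'+\alpha m''$ with $m',m''\in\F_q[z]$. Every exponent of $gm''$ is an exponent of $gm$, and $t$ is not among them because $(gm)_t=g(0)\in\F_q$. So $\wt(gm'')<N$, and $m''=0$ by the lemma. Thus $m$ and $r$ lie in $\F_q[z]$, and $c_{T+t}=r_t+\alpha\neq0$, a contradiction.
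\end{proof}

Together with Section~\ref{sec:diag}, this proves the theorem of \cite{KK}, with the quadratic field size first reached explicitly in \cite{DFK}.

\begin{thm}\label{thm:main}
For all feasible $N,B,W,T$ and every prime power $q>T_{\text{\emph{eff}}}$, diagonal interleaving of Construction-I gives an explicit streaming code over $\F_{q^2}$ that corrects every erasure pattern of $\mathcal{C}(N,B,W)$ with delay at most $T$ and attains \eqref{eq:bound}.
\end{thm}

\begin{remark}
By Lemma~\ref{lem:spread}, the block code itself recovers each coordinate with delay $T$ after any burst of length at most $B$ or any $N$ erasures. So the block-code form of the theorem \cite[Proposition~IV.1]{KK} is obtained as well. The map $m\mapsto(c_0,\ldots,c_{k-1})$ is triangular and invertible, so the same code also has a systematic encoder.
\end{remark}

\begin{example}
Let $N=2$, $B=3$ and $T=4$, so that $k=3$, $d=2$ and $n=6$. With $q=5$ and $\beta=2$, we have $g=z+3$ and $h=z^2+3z+2$. The codeword is
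\[
\big(3m_0,\ \ m_0+3m_1,\ \ m_1+3m_2,\ \ m_2,\ \ (1+\alpha)m_0+3m_2,\ \ (1+\alpha)m_1+2m_2\big).
\]
If the burst $c_0,c_1,c_2$ is erased, then $c_4-3c_3=(1+\alpha)m_0$. If instead $c_0$ and $c_3$ are erased, then $c_4-c_2+2c_1=(3+\alpha)m_0$. In both cases $m_0$ is known at time $4$.
\end{example}

\section{Rate-Optimal Streaming Codes with Linear Field Size}\label{sec:linear}

The element $\alpha$ was needed so that $\alpha+\lambda\neq0$ for every $\lambda\in\F_q$. After interleaving, it multiplies $d$ symbols of the same message packet. A $d\times d$ matrix over $\F_q$ with no eigenvalue in $\F_q$ can therefore take its place. Unlike writing each symbol of $\F_{q^2}$ as two symbols of $\F_q$, this leaves $k$ and $n$ unchanged.

\subsection{Construction-II}

If $B=N$, interleave a systematic $[T+1,k]$ Reed--Solomon code over $\F_q$. Its non-zero codewords have weight greater than $N=B$, so they are spread.

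Now let $B>N$, so that $d\ge2$. The map $a\mapsto a^d-a$ on $\F_q$ sends both $0$ and $1$ to $0$, so it misses some $\gamma\in\F_q$. Let $A$ be the companion matrix of $z^d-z-\gamma$; it has no eigenvalue in $\F_q$. Put $\mathbf{u}[t]=(s_0[t],\ldots,s_{d-1}[t])^\intercal$. Working over $\F_q$, diagonally interleave the encoder $m\mapsto gm+z^Tr$, and then add $A\,\mathbf{u}[t-T]$ to the last $d$ symbols of each packet $\mathbf{x}[t]$.

\begin{proposition}
For all feasible parameters and every prime power $q>T$, Construction-II is a rate-optimal streaming code over $\F_q$, with $k=T-N+1$ and $n=k+B$.
\end{proposition}

\begin{proof}
Only $B>N$ remains to be treated. Take a non-zero message stream, shifted in time so that $\mathbf{s}[0]\ne0$. The added term vanishes before time $T$, so $\mathbf{x}[0]\neq0$. As in Section~\ref{sec:diag}, it suffices to show that the coded stream is spread.

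For $i\in[0,k-1]$, let $m^{(i)}$ be the message polynomial on the diagonal $-i$, and let $r^{(i)}$ be its remainder modulo $h$. Then $z^i\mid m^{(i)}$ and $m^{(i)}_i=s_i[0]$. The coefficient of $z^j$ in $gm^{(i)}+z^Tr^{(i)}$ is sent at time $j-i$, and is unaltered if $j-i<T$. The last $d$ symbols of $\mathbf{x}[T]$ are
\begin{equation}\label{eq:packet}
\big(r^{(0)}_0,\ldots,r^{(d-1)}_{d-1}\big)^\intercal+A\,\mathbf{u}[0].
\end{equation}
Suppose that the stream is not spread. We show that $\mathbf{x}[T]=0$ and that, for a single $\lambda\in\F_q$,
\begin{equation}\label{eq:scalar}
r^{(i)}_i=\lambda s_i[0]\quad\text{for }i<d,\qquad\qquad s_i[0]=0\quad\text{for }i\ge d .
\end{equation}
Then $\mathbf{u}[0]\ne0$, and \eqref{eq:packet} gives $(A+\lambda I)\mathbf{u}[0]=0$, contrary to the choice of $A$.

{\it (Burst erasures: (S1) fails)} Here $\mathbf{x}[B]=\cdots=\mathbf{x}[T]=0$. The derivation of $m=r$ in Proposition~\ref{prop:block} used only that $z^t\mid m$ and that $gm+z^Tr$ has no exponent in $[t+B,t+T-1]$. With $t=i$, it gives $m^{(i)}=r^{(i)}$ for every $i$. So \eqref{eq:scalar} holds with $\lambda=1$.

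{\it (Isolated erasures: (S2) fails)} The set $E=\{j\in[0,T]:\mathbf{x}[j]\neq0\}$ contains $0$ and has at most $N$ elements. Condition \eqref{eq:scalar} is trivial when $m^{(i)}=0$, so consider the indices $i$ with $m^{(i)}\ne0$; there is at least one. The polynomial $gm^{(i)}/z^i$ has at least $N$ exponents by Lemma~\ref{lem:bch}, all in $E$, so its set of exponents is $E$. Hence $s_i[0]\ne0$ and $E\subseteq[0,T-1-i]$. In particular, $\mathbf{x}[T]=0$. Moreover, the polynomial
\[
\mu=\frac{m^{(i)}}{s_i[0]\,z^i}
\]
does not depend on $i$. Indeed, $g$ times the difference of two such polynomials has its exponents in $E\setminus\{0\}$, and so vanishes by Lemma~\ref{lem:bch}.

The coefficients of $r^{(i)}$ below degree $i$ are sent unaltered at times in $[T-i,T-1]$, which is disjoint from $E$. So $z^i\mid r^{(i)}$. Also $r^{(i)}\ne0$ by Lemma~\ref{lem:bch}, because $\wt(gm^{(i)})=N\le B$. Thus $i<d$. Finally, $z$ is invertible modulo $h$, so $r^{(i)}/z^i$ is the remainder of $s_i[0]\mu$ modulo $h$. Hence \eqref{eq:scalar} holds with $\lambda$ equal to the constant term of $\mu\bmod h$.
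\end{proof}

\end{document}
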